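# Threshold disorder and absence of a localized phase in the fiber bundle model on rewired lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how rewiring a square lattice of load transmitting links changes the strength of a bundle of $N$ fibers with localized load sharing and Weibull thresholds of modulus $m$. Simulations have indicated a localized phase of zero asymptotic strength at small rewiring probability $p$, and a threshold disorder below which rewiring is of no use. We prove that the strength is at least $cp$, with an absolute constant $c>0$, so that no such phase exists at any $p>0$. For $m,N\to\infty$ we find the exact limiting strength of the fully random network, and that of the lattice when $m\ge0.95\ln N$. Full rewiring strengthens the bundle for $m/\ln N<\alpha_c$, weakens it for $\alpha_c<m/\ln N<1/\ln(5/4)$, and has no effect beyond. The constant $\alpha_c$ is given by a branching process of loads and satisfies $1.48<\alpha_c<1.51$.

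**Keywords:** cascading failure, fiber bundle model, Watts–Strogatz rewiring, threshold disorder

## 1. Introduction

When an element of a loaded system fails, its load passes to other elements, which may fail in turn. Whether such a cascade stops depends on the network that carries the load. The fiber bundle model is the simplest setting for this question [1]. Under equal load sharing a large bundle has a positive strength per fiber. Under localized load sharing on a lattice, the strength is observed to decay logarithmically with the number of fibers.

Kim, Kim and Jeong [2] found numerically that localized sharing on random networks behaves like equal sharing; see also [3]. Batool, Pál, Danku and Kun [4] followed this change along the Watts–Strogatz rewiring [5] of a square lattice. They reported that the transition starts at a finite rewiring probability $p_l$, and that rewiring stops helping below a threshold disorder. A heuristic argument about fibers of degree one placed this threshold at the Weibull modulus $m=\ln(N\ln N)/\ln2$. Pál et al. [6] extended the simulations to $N=4\times10^6$. For $m=1$ they concluded that the asymptotic strength and critical damage vanish for $p\lesssim0.02$.

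Here we treat both questions rigorously. We show that the asymptotic strength is positive for every $p>0$ and every $m\ge1$, contrary to the extrapolation in [6]. We then solve the low disorder limit far enough to obtain the threshold disorder for full rewiring,
$$m_c\simeq\frac{\ln N}{\ln\left[48/(85\sigma_*^3)\right]},\qquad 0.66\le\sigma_*\le0.6625, \tag{1}$$
where $\sigma_*$ is the load above which cascades run away on the random network. This corrects both the constant and the mechanism proposed in [4].

Several of our tools have earlier sources. The division of a randomly perturbed graph into connected blocks follows [7]. Counting small critical clusters of weak fibers is classical [8], and the growth argument on the lattice is in the spirit of bootstrap percolation [9]. Branching descriptions of load cascades appear in [10, 11]. The closest is that of Iyer, Vaze and Narasimha [11], who give separate sufficient conditions for survival and extinction on a random tree. Their survival condition gives $\sigma_*\le3/4$ in our setting.

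## 2. Fiber bundle model and its low disorder limit

We use the model of [4]. The $N$ fibers occupy a periodic square lattice. Each link is removed with probability $p$, and the same number of *shortcuts* is placed uniformly among the unlinked pairs. The thresholds $x_v$ are independent, with
$$\mathbb P(x_v\le y)=1-e^{-y^m},\qquad m\ge1 .$$
The bundle is loaded quasi-statically by equal increments on all intact fibers. We call the sum $s$ of these increments the *base load*. In each step of a cascade, all fibers whose load has reached their threshold break. Each divides its load into equal *shares* among its *recipients*, the neighbors that remain intact. The strength is
$$\sigma_c=\sup_s F(s)/N,$$
where $F(s)$ is the total load in the stable state at base load $s$.

Two conventions must be fixed. Ref. [4] gives no rule for a fiber without recipients. We let its load leave the bundle, so that under load control it is made up by the following uniform increments. We also keep the small components of the network, which [4] discards.

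If $I(s)$ is the set of fibers intact at base load $s$, then for every $s$
$$\max\Big\{\min_v x_v,\ \frac{s|I(s)|}{N}\Big\}\le\sigma_c\le\max\Big\{s,\ \frac1N\sum_{v\in I(s)}x_v\Big\}. \tag{2}$$

We write whp for "with probability tending to one", and limits of $\sigma_c$ are in probability. To prove that the network has a property whp, we may draw the ends of the shortcuts independently and uniformly. Indeed, given the removed links, the result is a simple graph with probability bounded away from zero, and it then has the correct law.

The *low disorder limit* is
$$m,N\to\infty,\qquad N^{-1/m}\to u\in[0,1]. \tag{3}$$
Thus $m\simeq\alpha\ln N$ corresponds to $u=e^{-1/\alpha}$, and arbitrarily slow growth of $m$ to $u=0$. In this limit $\min_v x_v\to u$ and $\sum_v|x_v-1|=o(N)$. If $u=1$, Eq. (2) gives $\sigma_c\to1$, so we assume $u<1$ in the proofs. A fiber is *normal* if $|x_v-1|\le\delta$, where $\delta>0$ is taken small after the loads under discussion have been fixed. Whp all but $o(N)$ fibers are normal.

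## 3. Macroscopic strength at small rewiring probability

This section holds at any disorder.

**Theorem 1.** *There is an absolute constant $c>0$ such that $\sigma_c\ge cp$ whp, for all $m=m(N)\ge1$ and all $p=p(N)$ with $p\sqrt N\to\infty$.*

*Proof.* List the fibers in their order of breaking, with ties resolved arbitrarily, and let $S$ be an initial segment of the list. Consider the start of the step in which the last fiber of $S$ breaks. A fiber $v\in S$ of degree $k_v$ is either intact and carries at least $x_v$, or it has given at least $x_v/k_v$ to each neighbor outside $S$, which still holds that share. The total load does not increase during a cascade, so
$$N\sigma_c\ \ge\sum_{\text{links }vw:\ v\in S,\ w\notin S}\frac{x_v}{k_v}. \tag{4}$$
We show that whp every ordering of the fibers has an initial segment for which this sum is at least $cpN$.

The number of links touching fibers of degree above $D$ is whp at most $\eta_DpN$, where $\eta_D\to0$ as $D\to\infty$, uniformly in $p$. This follows from Chebyshev's inequality, since a fiber has on average $4p$ shortcuts, with Poisson tails. It therefore suffices to find $c_1pN$ links leaving $S$ whose ends in $S$ have thresholds at least $\varepsilon$, for absolute constants $c_1,\varepsilon>0$.

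*Case $p\le0.3$.* Keep only the surviving lattice links and the fibers with $x_v\ge0.01$. This is site–bond percolation with parameters at least $0.99$ and $0.7$. Its percolation probability is at least that of site percolation with the product parameter $0.693$ [12]. That probability, $\theta$, is positive because the site threshold of the square lattice is below $0.68$ [13].

Put $b=\lceil K/p\rceil=o(\sqrt N)$, with $K$ a large constant. Whether a fiber lies in a cluster of at least $b$ fibers is decided within distance $b$. By Chebyshev's inequality, whp at least $\theta N/2$ fibers do. Split each such cluster into connected *blocks* of between $b$ and $5b$ fibers. To do so, repeatedly cut from a spanning tree a minimal rooted subtree of at least $b$ fibers, and add the remainder to the last piece. The number $B$ of blocks satisfies $\theta N/(10b)\le B\le pN/K$.

Two disjoint families of at least $B/4$ blocks each cover at least $\theta N/40$ fibers apiece. Put $\beta=(\theta/40)^2$. Whp there are at least $pN$ shortcuts, and each joins the two families with probability at least $2\beta$. By Chernoff's bound, fewer than $\beta pN$ do so with probability at most $e^{-\beta pN/4}$. There are at most $3^{pN/K}$ pairs of families. For $K=10/\beta$, whp every pair is thus joined by at least $\beta pN$ shortcuts.

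Let $S$ be the first segment that meets $\lceil B/2\rceil$ blocks. If at least $B/4$ blocks lie partly inside and partly outside $S$, each contains a link leaving $S$. Otherwise at least $B/4$ blocks lie inside $S$ and at least $B/4$ lie outside, and $\beta pN$ shortcuts join them. Either way we have the required links, with $\varepsilon=0.01$.

*Case $p>0.3$.* The shortcuts whp contain a random graph $G(N,1.1/N)$. By [14, Corollary 1], this graph whp contains a subgraph on at least $\gamma N$ nodes in which every set $W$ of at most half the nodes has at least $\gamma|W|$ outside neighbors, for a constant $\gamma>0$. Let $S$ contain half of these nodes. At least $\gamma^2N/3$ links leave $S$. Whp at most $5\varepsilon N$ links touch a fiber with $x_v<\varepsilon$, and we take $\varepsilon=\gamma^2/30$. ∎

The proof also applies if the load of a fiber without recipients is passed to intact fibers by any rule.

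Since $F(s)\le sN$, the bundle reaches its strength at a base load of at least $cp$. For fixed $m$ and $p>0$ the critical damage is therefore at least $1-e^{-(cp)^m}-o(1)$. Neither the strength nor the critical damage vanishes as $N\to\infty$.

## 4. Failure cascades on nearly regular networks

Define
$$s_0(u)=\max\big\{u,\ (4u/5)^{1/2},\ (48u/85)^{1/3}\big\}. \tag{5}$$
The three terms belong to critical clusters of one, two and three weak fibers.

**Theorem 2.** *In the limit (3) the following hold whp.*

*(a) For $p=0$, we have $s_0(u)-o(1)\le\sigma_c\le\max\{s_0(u),18/31\}+o(1)$. In particular $\sigma_c\to s_0(u)$ for $u\ge0.347$.*

*(b) There is an absolute $p_0>0$ such that $u-o(1)\le\sigma_c\le\max\{u,1/2\}+o(1)$ for each fixed $p\in(0,p_0)$.*

### 4.1. Stability of the lattice

Let $p=0$ and $s<s_0(u)$. Add the fibers broken at base load $s$ one at a time, in order of breaking. Stop when a connected cluster of at least $j$ fibers first appears, where $j\in\{1,2,3\}$. This cluster has at most nine fibers and contains all earlier neighbors of its members. Let $v_1,\dots,v_j$ be its earliest members.

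The fiber $v_1$ broke at load at most $s$, and $v_2$ at load at most $s+s/4$. If $v_1$ and $v_2$ are adjacent, $v_3$ touches at most one of them and broke at load at most $s+5s/12$. If they are not adjacent, the three loads are at most $s$, $s$ and $3s/2$. In all cases the product of the bounds is at most $\Pi_j$, where
$$\Pi_1=s,\qquad\Pi_2=5s^2/4,\qquad\Pi_3=85s^3/48 .$$
Since $\mathbb P(x_v\le y)\le y^m$, such a cluster exists with probability $O(N\Pi_j^m)$.

As $s<s_0(u)$, some $\Pi_j$ is less than $u$, and for that $j$ the probability tends to zero. Hence whp every broken cluster has at most two fibers, one of them with threshold at most $s$. Only $o(N)$ fibers are broken, and Eq. (2) gives the lower bound in (a). The lower bound in (b) is immediate from Eq. (2).

### 4.2. Absence of stable crack borders

Call a broken fiber a *border* fiber if it has an intact neighbor.

**Lemma 1.** *Let $1/2<s<1$ with $s\ne2/3$, and consider the stable state at base load $s$. Suppose that in the $11\times11$ square centered at $v$ all fibers have exactly their four lattice links, and all intact fibers and border fibers are normal. Then $v$ is not a border fiber.*

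*Proof.* A normal fiber cannot break under the base load alone. A border fiber therefore had at most three recipients, and gave each at least $(1-\delta)/3$. For $s>2/3$ such a share breaks a normal fiber, so there are no border fibers. For $1/2<s<2/3$ we have three facts.

(A) An intact fiber has at most one broken neighbor, because $s+2/3>1$.

(B) A border fiber had exactly three recipients, because $s+1/2>1$. Its remaining neighbor, its *parent*, broke strictly earlier. Thus, of two adjacent border fibers, one is the parent of the other.

(C) There are no border fibers $a,a',a''$ with $a$ the parent of $a'$ and $a'$ the parent of $a''$. Indeed, the share of $a$ failed to break one of its normal recipients, so $a'$ broke at load below $1+\delta$. Then $a''$ would have broken at load below $s+(1+\delta)/3<1-\delta$, which is impossible.

We claim that the parent of a border fiber is a border fiber. Let the fiber be $(0,0)$, with $(0,1)$ intact. By (A), the fibers $(\pm1,1)$ are intact, which settles the case of a parent at $(\pm1,0)$.

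Suppose the parent is $(0,-1)$ and is not a border fiber. Then $(1,-1)$ is broken, and by (A) so is $(1,0)$. The latter is a border fiber, so its parent is $(0,0)$. If $(2,0)$ is broken, it is a border fiber, since $(2,1)$ is intact by (A). If $(2,0)$ is intact, so is $(2,-1)$ by (A), and $(1,-1)$ is a border fiber. In both cases $(1,0)$ is the parent of a border fiber, contradicting (C). This proves the claim.

If $v$ were a border fiber, two applications of the claim would again contradict (C). ∎

Call a fiber *clean* if its $11\times11$ square consists of normal fibers with exactly their four lattice links. By Lemma 1, a connected cluster of clean fibers is either wholly intact or wholly broken.

The ends of the shortcuts are whp contained in an independent site set of density $O(p)$, and we treat all sites of this set as rewired. Clean fibers then form a finite range dependent percolation of density $1-O(p)-o(1)$. For $p<p_0$ the standard Peierls argument gives two facts.

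- Whp one clean cluster, the *backbone*, has at least $0.9N$ fibers, and all others have diameter below $\ln^2N$.
- Prescribe the links and thresholds of a fixed finite set of fibers, called a *pattern*. With conditional probability bounded below, there is no other rewiring or abnormal fiber within distance 12 of it, and the square or rectangular ring at distance 7 lies in a clean cluster of diameter at least $\ln^2N$.

The second event is decided within distance $O(\ln^2N)$. By Chebyshev's inequality, any pattern whose expected number of occurrences diverges whp occurs with such surroundings.

While the backbone is intact, no load enters this ring's interior from outside. It is therefore enough to find a pattern that by itself breaks a fiber of the ring by base load $s$. The backbone is then broken, and Eq. (2) gives $\sigma_c\le s+o(1)$.

### 4.3. Critical patterns

*Upper bound in (a).* Choose $\max\{s_0(u),18/31\}<s_1<s<1$, with $s<5s_1/4$ and $s\neq2/3$. Give the fibers $A=(0,0)$, $B=(1,0)$ and $C=(1,1)$ the thresholds
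$$s_1<x_A<s,\qquad s<x_B<\min\{1,5s_1/4\},\qquad s<x_C<\min\{1,17s_1/12\}.$$
The probability of this pattern is at least a constant times $\min\{s_1,5s_1^2/4,85s_1^3/48\}^m$. The minimum exceeds $u$, so the expected number of occurrences diverges.

At base load $t=x_A$ the fibers $A,B,C$ break in consecutive steps. The normal fiber $(0,1)$ then breaks, if it has not already, since its load is at least
$$t+t/4+17t/36=31t/18>1+\delta .$$
If $s>2/3$, every broken normal fiber breaks its normal neighbors, and the ring is reached.

Let $s<2/3$. The six other neighbors of $A,B,C$ hold shares between $t/4$ and $17t/36$. Each of them has two properties.

- It breaks if it has a broken normal neighbor, since $5t/4+1/3>1$.
- It needs a second share to break, since $53s/36<1$. It then has at most two recipients and breaks them all.

The fiber $(0,1)$ has two recipients, so $(-1,1)$ breaks. The two properties now show successively that
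$$(-1,0),\ (-1,-1),\ (0,-1),\ (1,-1),\ (2,-1),\ (2,0),\ (2,1),\ (2,2),\ (1,2)$$
are broken at base load $s$. Hence none of $A,B,C$ is a border fiber. Lemma 1 applies everywhere inside the ring, and the ring breaks.

*Upper bound in (b).* Choose $\max\{u,1/2\}<s_1<s<1$ with $s\ne2/3$. The pattern is a straight path of $j$ fibers whose links to the rest of the lattice are removed, except for the link continuing the path at one end. The free end has its threshold in $(s_1,s)$, and the other fibers are normal. For fixed $p$ and $j$ the expected number of occurrences diverges.

When the free end breaks at base load $t>1/2$, the fibers of the path break in turn with loads $t,2t,\dots,jt$. Failure advances by at most one link per step. The $i$th fiber on the straight continuation is therefore still intact when its predecessor breaks, and receives at least $jt/4^i$. For a large fixed $j$ this breaks the ring. Theorem 2 follows. ∎

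## 5. Failure cascades on the fully random network

At $p=1$ a breaking fiber initially has a Poisson number $n$ of recipients, with mean 4. If it carried the load $y$, each recipient is raised to $s+y/n$. Put
$$w_n=n\,e^{-4}4^n/n!\qquad(n\ge1).$$
For a word $n_1\cdots n_k$ of positive integers, let
$$y_0=1,\qquad y_i=s+y_{i-1}/n_i . \tag{6}$$
The word is *admissible* if all $y_i\ge1$. Its *weight* is $w_{n_1}\cdots w_{n_k}$. By monotonicity of (6), a concatenation of admissible words is admissible.

Let $Z_k(s)$ be the total weight of admissible words of length $k$. It is the mean size of generation $k$ of a cascade with unit thresholds. Define
$$\sigma_*=\sup\Big\{s<1:\ \sum_{k\ge0}Z_k(s)<\infty\Big\}. \tag{7}$$

**Theorem 3.** *For $p=1$, in the limit (3), $\sigma_c\to\max\{u,\sigma_*\}$. Moreover $0.66\le\sigma_*\le0.6625$.*

### 5.1. Branching process of loads

For $y\ge1$, start (6) at $y_0=y$. Let $f(y)$ be the sum of weight times final load over all words that are then admissible, including the empty word. Set $f(y)=0$ for $y<1$. The function $f$ is nondecreasing, and
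$$f(y)=y+\sum_nw_nf(s+y/n)\qquad(y\ge1). \tag{8}$$

**Lemma 2.** *(i) If $0<s<\sigma_*$, then $f(y)\le Cy$ for a constant $C$. (ii) If $\sigma_*<s<1$, then $Z_k(s)>1$ for some $k$.*

*Proof.* We use the identity
$$\sum_nw_n(s+y/n)=4s+(1-e^{-4})y. \tag{9}$$
Let $Y_k$ be the contribution of words of length $k$ to $f(1)$. Eq. (9) gives $Y_{k+1}\le4Z_k+(1-e^{-4})Y_k$, and hence
$$\sum_{k\le K}Y_k\le5e^4\sum_{k\le K}Z_k\qquad\text{for all }K. \tag{10}$$
Put $\Lambda=10e^4$.

(i) By (10), $f(1)$ is finite. If $1+js\ge\Lambda$, then $f(\Lambda)\le w_1^{-j}f(1)<\infty$. For $y>\Lambda$ the right side of (9) is at most $(1-e^{-4}/2)y$. Induction on the maximal word length in (8) gives the bound with $C=\max\{f(\Lambda),2e^4\}$.

(ii) Take $\sigma_*<s'<s$. By (10), the words admissible at $s'$ with final load at most $\Lambda$ have infinite total weight. Append to each of them $j$ letters 1 and one letter $n$, where $j$ is so large that we can choose
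$$\frac{\Lambda+js'}{1-s'}<n\le\frac{1+js}{1-s}.$$
The new words are admissible at $s$. At $s'$ they fail exactly at their last letter, so none is a prefix of another.

Choose finitely many of them, with total weight $W>1$ and lengths at most $K$. Their $r$-fold concatenations are distinct, so $\sum_{k\le rK}Z_k(s)\ge W^r$ for every $r$. This forces some $Z_k(s)>1$. ∎

### 5.2. Location of the critical load

Read a word backwards and follow the load it requires, starting from $r=1$ and applying $r\mapsto n(r-s)$. Call the word *primitive* if the first step giving $r\le1$ is the one at its first letter. Primitive words are admissible, and each nonempty admissible word ends in exactly one primitive word. Admissible words therefore factor uniquely into primitive ones. If $R(s)$ is the total weight of primitive words, then $\sum_kZ_k=\sum_iR^i$, which is finite exactly when $R<1$.

Let $V(r)$ be the total weight of words that first bring $r$ to a value at most 1 with their final step. It is the smallest nonnegative solution of
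$$V(r)=\sum_nw_nV\big(n(r-s)\big)\quad(r>1),\qquad V(r)=1\quad(r\le1). \tag{11}$$
The sum in (11), evaluated at $r=1$, is $R$. The first seven weights are approximately
$$0.073263,\ \ 0.293050,\ \ 0.586100,\ \ 0.781467,\ \ 0.781467,\ \ 0.625174,\ \ 0.416783,$$
and all the weights sum to 4.

*Lower bound.* For $s=0.66$ write $r=1+j/50$. The map becomes $j\mapsto n(j+17)-50$. Define a nonincreasing function $U$ on the integers by $U(j)=1$ for $j\le0$, by $U(j+33)=0.08\,U(j)$ for $j\ge1$, and by the table below. The last row bounds $\sum_nw_nU(n(j+17)-50)$ from above at the left end of each range, where the sum is largest.

| $j$ | 1–3 | 4–6 | 7–9 | 10–12 | 13–15 | 16–24 | 25–33 |
|---|---|---|---|---|---|---|---|
| $U$ | 0.81 | 0.54 | 0.45 | 0.295 | 0.185 | 0.113 | 0.094 |
| sum | 0.806 | 0.535 | 0.448 | 0.294 | 0.184 | 0.1125 | 0.0936 |

For $j=i+33$ with $i\ge1$, the images are $i$ for $n=1$, $2i+50$ for $n=2$, and at least $i+33n$ for $n\ge3$. The table gives $U(2i+17)\le U(i)/4$. The sum is therefore at most
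$$\Big(w_1+0.02\,w_2+\sum_{n\ge3}0.08^nw_n\Big)U(i)<0.08\,U(i)=U(j).$$
Thus $U$ is a supersolution of (11), and $V\le U$. The images of $j=0$ are $-33,-16,1,18,35,52,69,\dots$, which gives $R(0.66)<0.99$.

*Upper bound.* For $s=0.6625$ write $r=1+j/80$. The map becomes $j\mapsto n(j+27)-80$. Each pair $(J,L)$ below asserts that $V\ge L$ for all $j\le J$. It follows by inserting the earlier pairs into (11) at $j=J$:
$$(53,0.0732),\ (106,0.0053),\ (13,0.4133),\ (66,0.0318),\ (44,0.0825),\ (4,0.6804),$$
$$(57,0.0513),\ (40,0.0882),\ (32,0.1022),\ (13,0.4221),\ (4,0.6856),\ (1,0.8761).$$
The images of $j=0$ are $-53,-26,1,28,55,82,\dots$. Hence
$$R(0.6625)\ge w_1+w_2+0.8761w_3+0.1022w_4+0.0513w_5+0.0053w_6>1.002 .$$
This proves the bounds on $\sigma_*$.

### 5.3. Stability below the critical load

Reveal all thresholds at the start, and *expose* the links of broken fibers one fiber at a time. After $t$ exposures, the graph on the unexposed fibers is uniform given its number of links. By symmetry these numbers have the same law as for a fixed order of exposure. Whp they equal $2(N-t)^2/N+o(N)$ for all $t$, and we stop the process if this fails.

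Suppose a fraction $\varphi\le1/2$ of the fibers is broken. The number $n$ of recipients of the next exposed fiber is then hypergeometric. Its law differs from the Poisson law of mean $4(1-\varphi)$ by $o(1)$, also when the differences are weighted by $1+n$. Given $n$, the recipients form a uniform subset of the intact fibers.

Let $s<\sigma_*$. Measure loads in units of $1-\delta$, so that normal thresholds are at least 1 and still $s<\sigma_*$. Let $y_v$ be $s$ plus the shares that $v$ has received so far. Call $v$ *marked* if $x_v<1$ or it has received a share. Call it *pending* if $y_v\ge x_v$ and it is unexposed. Up to base load $s$, only pending fibers break. Put
$$\Psi=\sum_{v\text{ pending}}f(\max\{y_v,1\}),$$
and stop if more than $\eta N$ fibers are marked, where $\eta$ is a small constant.

Exposing $v$ removes $f(y)$ from $\Psi$, where $y=\max\{y_v,1\}$. An unmarked recipient adds at most $f(s+y/n)$. A marked recipient $w$ adds at most $C(1+y_w+y/n)$, by Lemma 2(i).

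All shares come from the base loads of broken fibers, which are marked. So the $y_w$ of the marked intact fibers sum to at most $s\eta N$, and marked recipients contribute $O(C\eta y)$ on average. Replacing the law of $n$ by the Poisson law of mean 4 causes an error of the same order. By (8), for small $\eta$ each exposure lowers $\Psi$ by at least $1/2$ on average.

Initially $\Psi$ has mean $o(N)$. By optional stopping, the mean number of exposures is $o(N)$, and so is the mean number of marked fibers. Hence whp the process is not stopped and only $o(N)$ fibers break. Eq. (2) gives $\sigma_c\ge\max\{u,\sigma_*\}-o(1)$.

### 5.4. Collapse above the critical load

Let $\max\{u,\sigma_*\}<s_1<s<1$ and $\sigma_*<s'<\min\{s_1,2/3\}$. We show that whp at least $0.4N$ fibers are broken at base load $s$. Eq. (2) then gives $\sigma_c\le s+o(1)$, which completes Theorem 3.

*Damage does not slow the cascade.* At broken fraction $\varphi$ the weights become $w_n^\varphi=(1-\varphi)^ne^{4\varphi}w_n$. For a word admissible at $s'$, Eq. (6) and $y_i\geq1$ give
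$$(n_i-1)(1-s')\le y_{i-1}-y_i+s'.$$
Summing over $i$ yields $\sum_in_i\le k/(1-s')\le3k$. Since $(1-\varphi)^3e^{4\varphi}\ge1$ on $[0,0.4]$, no admissible word loses weight in this range.

By Lemma 2(ii), fix $k$ with $Z_k(s')=\lambda^k$ and $\lambda>1$. On functions vanishing below 1, define
$$(T_\varphi g)(y)=\sum_nw_n^\varphi\,g\big(s'+\min\{y,k+1\}/n\big)\quad(y\ge1),\qquad h_\varphi=\sum_{j<k}\lambda^{-j}T_\varphi^j\mathbf 1_{[1,\infty)} .$$
On $[1,\infty)$ we have $T_\varphi^k\mathbf 1_{[1,\infty)}\ge\lambda^k$, so $T_\varphi h_\varphi\ge\lambda h_\varphi$. The function $h_\varphi$ is nondecreasing and lies between $1$ and $k4^k$ there. Only boundedly many $n$ contribute to $T_\varphi$.

*A long cascade does not stop.* Consider base loads above $s_1$, and measure loads in units of $1+\delta$. Normal thresholds are then at most 1, and the base load is at least $s'$. Now call a fiber pending if its actual load has reached its threshold and it is unexposed. Let $\Psi$ be the sum of $h_\varphi(\text{load})$ over pending fibers, where a pending fiber with load below 1 counts $w_1/2$. Adding load to fibers never decreases $\Psi$.

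Suppose that at most $\eta N$ fibers are pending and the broken fraction is within $\eta$ of $\varphi$. For small $\eta$, an exposure then changes $\Psi$ by at least a bounded random variable whose conditional mean is at least a constant $\gamma>0$. For an exposed load of at least 1, this follows from $T_\varphi h_\varphi\ge\lambda h_\varphi$, because all but a fraction $O(\eta)$ of the intact fibers are normal and not pending. For a smaller load, the case $n=1$ creates a pending fiber with load at least $2s'>1$, and $w_1^\varphi\ge w_1$.

Suppose a cascade ends at the $t$th exposure after base load $s_1$, at broken fraction $\varphi\le0.4$. The value of $\varphi$ is determined by $t$ and the state at $s_1$. During the last $\tau=\min\{t,\lfloor\eta N\rfloor\}$ exposures both conditions above held, and yet $\Psi$ ended at zero. By the Azuma–Hoeffding inequality this has probability at most $e^{-a\tau}$, for a constant $a>0$. Summing over $t\ge J$, we find that, except with probability $O(e^{-aJ})+o(1)$, the cascade containing the $J$th exposure continues beyond $\varphi=0.4$.

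*The $J$th exposure occurs.* Return to the original units. Since $s>u$, the number of thresholds in $(s_1,s)$ diverges. Each exposure gives a share to a given intact fiber with probability $(4+o(1))/N$. Any fixed number of these weak fibers thus escape the first $0.4N$ exposures asymptotically independently, each with probability $e^{-1.6}$.

Hence whp either $0.4N$ fibers are already broken at $s_1$, or at least $J$ of the weak fibers are intact at $s_1$ and break before $s$. Letting $J\to\infty$ finishes the proof. ∎

## 6. Effect of disorder on the benefit of rewiring

### 6.1. Arbitrary rewiring probability

**Theorem 4.** *For each fixed $p\in(0,1]$, in the limit (3), whp $u-o(1)\le\sigma_c\le\max\{u,3/4\}+o(1)$.*

*Proof.* The lower bound is in Eq. (2). Let $\max\{u,3/4\}<s_1<s<1$. Call a fiber *conducting* if it is normal and its degree is between 2 and 5. A broken conducting fiber had at most four recipients, so at base load $s$ all its normal neighbors are broken.

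Explore the conducting fibers along shortcuts and horizontal links only, and put $q=1-p$. In the local limit this is a branching process with two types. A newly entered fiber has $Y$ further shortcuts, $H$ further horizontal links and $H'$ vertical links, all independent. Here $Y$ is Poisson with mean $4p$, and $H'$ is binomial $(2,q)$. The variable $H$ is binomial $(1,q)$ after a horizontal entry and binomial $(2,q)$ after a shortcut. The number of offspring is $X=Y+H$ if $Y+H+H'\le4$, and $X=0$ otherwise.

For $X=0,\dots,4$, the quantity $7[1-(6/7)^X]$ is at least $0,1,\frac74,\frac94,3$ respectively. The mean of this lower bound is $e^{-4p}Q_1$ after a horizontal entry and $e^{-4p}Q_2$ after a shortcut, where
$$Q_1=1+6p-3p^2+50p^3-54p^4+98p^5-56p^6+32p^7,$$
$$Q_2=\tfrac74-\tfrac32p+\tfrac{127}4p^2-55p^3+146p^4-165p^5+172p^6-88p^7+32p^8 .$$
On $[0,1]$ the exponential series gives $e^{4p}\le E:=1+4p+8p^2+11p^3+11p^4+20p^5$. Furthermore
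$$Q_1-E=p\sum_{i=0}^6a_ip^iq^{6-i},\qquad 4(Q_2-E)=\sum_{i=0}^8b_ip^iq^{8-i},$$
with $a=(2,1,14,21,37,18,19)$ and $b=(3,2,25,12,85,78,115,84,76)$. All these coefficients are positive. Therefore $\mathbb E[1-(6/7)^X]\ge1/7$ for both types, and both survive with probability at least $1/7$.

Now contract each maximal horizontal run of linked conducting fibers to one node. Turn each shortcut end at a nonconducting fiber into a node of degree one. Given the lattice links, the thresholds and the numbers of shortcut ends, the result is a configuration model. Its degree law and mean degree converge, and a positive fraction of its nodes has degree one. In such a model the largest component has the density given by the survival probability of the local branching process, and all other components have size $o(N)$ [15].

The surviving branches thus belong to one giant component, up to $o(N)$ exceptions. The fraction of fibers with no link to it is asymptotically at most
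$$e^{-4p/7}(1-q/7)^2\le36/49<3/4 .$$

A positive fraction of all fibers have degree one and are attached to the giant component. Their thresholds played no part in its definition, so whp one of them has its threshold in $(s_1,s)$. When it breaks, its neighbor is either already broken or is raised to at least $2s_1>1+\delta$. The giant component and its normal neighbors then break, and Eq. (2) gives $\sigma_c\le s+o(1)$. ∎

### 6.2. The threshold disorder

Since $18/31<\sigma_*<12/17$, the equation $s_0(u)=\sigma_*$ is solved on the third branch of Eq. (5), at
$$u_c=85\sigma_*^3/48\in(0.509,0.515).$$
This gives Eq. (1), with
$$1.481<\alpha_c=1/\ln(1/u_c)<1.507 .$$
Also $s_0(u)>u$ exactly when $0<u<4/5$. Comparing Theorems 2–4 gives the following effects of rewiring, relative to the lattice.

| Range of $u$ | Range of $m/\ln N$ (rounded) | Effect on the limiting strength |
|---|---|---|
| $u<u_c$ | below $\alpha_c$ | $p=1$ raises it |
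| $u_c<u<4/5$ | $\alpha_c$ to $4.48$ | $p=1$ lowers it |
| $85/384<u<4/5$ | $0.66$ to $4.48$ | every $0<p<p_0$ lowers it |
| $45/64<u<4/5$ | $2.84$ to $4.48$ | every $p>0$ lowers it |
| $u\ge4/5$ | above $4.48$ | no $p$ changes it |

For $85/384<u<u_c$ the dependence on $p$ is thus not monotonic: weak rewiring lowers the strength and full rewiring raises it.

The criterion of [4] amounts asymptotically to $u>1/2$, or $m>1.443\ln N$. By Theorem 2(b), a weakly rewired bundle in this range does fail at the threshold of its weakest fiber. The criterion does not, however, mark the end of the benefit of rewiring, which persists for $1/2<u<u_c$.

## 7. Discussion and conclusions

We have shown that the localized phase of zero asymptotic strength does not extend to any $p>0$. Before a large part of the network can fail, load must have crossed a cut of order $pN$ links, and this keeps the strength above $cp$.

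A rewired bundle is consequently at least twice as strong as the lattice once $p$ exceeds a constant times the lattice strength. If the latter decays as $(\ln N)^{-\mu}$, as the simulations indicate [6], then $p_l=O((\ln N)^{-\mu})$. So slow a drift would be hard to distinguish numerically from a fixed transition point.

At low disorder the lattice fails when a critical cluster forms, whereas the random network arrests cascades up to the load $\sigma_*$. The threshold disorder is the point where these two loads meet. Although our formulas are asymptotic, they agree with the simulations of [4] at $N=160\,000$. They give a dip in the strength at small $p$ for $m\gtrsim8$, and one was seen at $m=10$ and $m=15$. They give $m_c\approx18$, and the fully random network was found to be weaker than the lattice at $m=22$.

Some questions remain open. We have not proved the decay of the lattice strength at fixed $m$, or an upper bound matching $cp$, and we have not treated the distribution of cascade sizes. Eq. (1) is the exact threshold for full rewiring. The modulus beyond which no fixed $p$ helps is located only between $\alpha_c\ln N$ and $2.84\ln N$. Finally, the value of $\sigma_*$ refers to our rule for fibers without recipients, while Theorem 1 does not depend on that rule.
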